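\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gmod}[2]{{\rm mod}^{#1}\mbox{-}#2}
\newcommand{\qmod}[2]{{\rm qmod}^{#1}\mbox{-}#2}
\newcommand{\isoto}{\stackrel{\sim}\longrightarrow}

\begin{document}
\title[Truncations and weighted projective lines of tubular type]
{Truncations and weighted projective lines of tubular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16W50, 14A22, 14H52}
\keywords{weighted projective line, plane cubic, equivariant object, truncation, graded module}

\begin{abstract}
We give a short elementary proof of the two Lenzing--Meltzer equivalences, which relate coherent sheaves on a weighted projective line of tubular type to coherent sheaves on a plane cubic through actions of a cyclic group. Equivariant sheaves are lifted to equivariant graded modules by truncation, and the coordinate algebra of the cubic is identified by one monomial basis, valid in all four types. The first equivalence is proved over every field, and the second over every splitting field of the acting group.
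\end{abstract}

\maketitle

\section{Introduction}

Geigle and Lenzing observed that a weighted projective line $\mathbb{X}$ of tubular type can be viewed as a quotient of an elliptic curve $\mathbb{E}$; see \cite[Example 5.8]{GL}. For coherent sheaves, the relationship takes the form of two equivalences
$$({\rm coh}\mbox{-}\mathbb{X})^{\Z\vec{\omega}}\simeq {\rm coh}\mbox{-}\mathbb{E}
\qquad\mbox{and}\qquad
{\rm coh}\mbox{-}\mathbb{X}\simeq ({\rm coh}\mbox{-}\mathbb{E})^{C_p}.$$
Here $\vec{\omega}$ is the dualizing element, $p$ is its order, and $C_p$ is the cyclic group of order $p$. Chen, Chen and Zhou \cite[Theorem 7.7]{CCZ}, who attribute the result to Lenzing and Meltzer, prove both equivalences for explicit plane cubics. They obtain the first over any field, and the second over any splitting field of $C_p$. Their general results are applied again in \cite{CC}. There are other approaches under stronger assumptions on the field. Over the complex numbers one can use ramified coverings \cite{Po, Len}. Over an algebraically closed field of characteristic zero, the first equivalence belongs to a classification in \cite{DRZ}, which rests on Serre duality and an axiomatic description of weighted projective curves.

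Our purpose is to prove the theorem of \cite{CCZ}, with the same cubics, actions and fields, using only elementary facts on graded modules. In particular, we need no monads, no iterated quotient categories, no classification of homogeneous prime ideals, and no computation of Krull dimensions or Hilbert functions.

The paper is arranged as follows. In Section 2, we note that an equivariant structure on a sheaf is one morphism subject to one equation, so that it already exists on a truncation of a graded module; see Proposition \ref{prop:trunc}. This takes the place of the monadicity theorem and its consequences in \cite[Sections 2--4]{CCZ}. In Section 3, we apply it to degree shifts and twists. In Section 4, we show by a nilpotency argument that restricting the coordinate algebra $S$ of $\mathbb{X}$ to the degrees in a suitable subgroup $H$ loses no sheaves; see Proposition \ref{prop:res}. In Section 5, we sort the monomials of the restricted algebra $S_H$ by their order of vanishing at the first weighted point. This yields the standard basis of the coordinate algebra of the cubic, and the main result, Theorem \ref{thm:main}, follows.

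The passage through $S_H$, the choice of $H$ and the three generators of $S_H$ are taken from \cite{CCZ}, which builds on \cite{GL}. The intermediate statements below are also found in \cite{CCZ}, mostly in greater generality; our contribution lies in their proofs. These use several classical ideas. The description of sheaves by truncations is due to Serre \cite{Se}; see also \cite{AZ}. The module equivalences in Section 3 are instances of the duality between gradings and group actions \cite{CM, NV}. Proposition \ref{prop:res} follows the pattern of the theorems of Dade \cite{Da} and Verevkin \cite{Ve}; compare \cite[Section 5]{HVZ} and \cite{IW}. The basis in Section 5 is modelled on the derivation of a Weierstrass equation from pole orders \cite[III.3]{Si}; monomial bases are used for related algebras in \cite{CC}. None of these results is invoked in our proofs.

\section{Truncations and equivariant objects}

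In this section, we describe morphisms modulo finite dimensional modules as germs, and use this to lift equivariant objects. Throughout the paper, $k$ is a field and all algebras are commutative $k$-algebras.

\subsection{}
Let $G$ be an abelian group with a homomorphism $G\rightarrow \Z$, called the \emph{height}. The graded algebras that we consider are generated by finitely many homogeneous elements of positive height; in particular, they are noetherian. For such a $G$-graded algebra $A$, let $\gmod{G}{A}$ be the category of finitely generated graded modules, and let $\qmod{G}{A}$ be its quotient by the Serre subcategory of finite dimensional modules.

The \emph{truncation} $M_{\geq n}$ of a module $M$ is the sum of its components of height at least $n$. It is a submodule of finite codimension, and $M$ is finite dimensional if and only if $M_{\geq n}=0$ for large $n$. By the definition of a quotient category \cite{Ga}, a morphism $M\rightarrow N$ in $\qmod{G}{A}$ is represented by a homomorphism $M'\rightarrow N/N'$ with $M/M'$ and $N'$ finite dimensional. For large $n$ we have $M'_{\geq n}=M_{\geq n}$ and $(N/N')_{\geq n}=N_{\geq n}$. Hence
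\begin{align}\label{equ:germ}
\Hom_{\qmod{G}{A}}(M,N)=\varinjlim_n\, \Hom_{\gmod{G}{A}}(M_{\geq n},N_{\geq n}).
\end{align}
We call these morphisms \emph{germs}. An equation between germs holds precisely when it holds between their representatives on some truncation. A homomorphism with finite dimensional kernel and cokernel is bijective on some truncation, so its germ is invertible.

A functor $\Phi$ \emph{commutes with truncations} if it sends each inclusion $M_{\geq n}\subseteq M$ to the inclusion $\Phi(M)_{\geq n}\subseteq \Phi(M)$. Such a functor acts on germs by (\ref{equ:germ}).

\subsection{}
A strict action of a cyclic group of order $p$ on a category $\mathcal{C}$ is given by an automorphism $F$ with $F^p={\rm Id}$, the action of a chosen generator. An equivariant structure is determined by its value at this generator. Thus the category $\mathcal{C}^F$ of \emph{equivariant objects} consists of the pairs $(M,\alpha)$, where $\alpha\colon M\rightarrow F(M)$ satisfies
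\begin{align}\label{equ:cocycle}
F^{p-1}(\alpha)\circ\cdots\circ F(\alpha)\circ\alpha={\rm Id}_M.
\end{align}
This equation and its image under $F$ show that $\alpha$ is invertible. A morphism $(M,\alpha)\rightarrow (N,\beta)$ is a morphism $f\colon M\rightarrow N$ with
\begin{align}\label{equ:mor}
\beta\circ f=F(f)\circ \alpha.
\end{align}

An equivalence $E\colon \mathcal{C}\rightarrow \mathcal{C}'$ with $EF=F'E$ induces an equivalence $\mathcal{C}^F\rightarrow \mathcal{C}'^{F'}$. Indeed, every object of $\mathcal{C}'^{F'}$ is isomorphic to one of the form $(E(M),\beta)$, and the fully faithful functor $E$ lifts morphisms and reflects (\ref{equ:cocycle}) and (\ref{equ:mor}).

Suppose that $\mathcal{C}=\gmod{G}{A}$ and that $F$ commutes with truncations. Then $F$ acts on $\qmod{G}{A}$. Moreover, an equivariant module $(M,\alpha)$ has truncations, obtained by restricting $\alpha$ to $M_{\geq n}$.

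\begin{prop}\label{prop:trunc}
Let $F$ be as above, and let $B$ be a $G'$-graded algebra. Every equivalence $\Phi\colon \gmod{G'}{B}\rightarrow (\gmod{G}{A})^F$ that commutes with truncations induces an equivalence
$$\qmod{G'}{B}\isoto (\qmod{G}{A})^F.$$
\end{prop}

\begin{proof}
A germ satisfies (\ref{equ:mor}) if and only if one of its representatives does. So the morphisms $\Phi(M)\rightarrow \Phi(N)$ in $(\qmod{G}{A})^F$ form the set
$$\varinjlim_n\, \Hom_{(\gmod{G}{A})^F}(\Phi(M)_{\geq n},\Phi(N)_{\geq n})\;\simeq\;
\varinjlim_n\, \Hom_{\gmod{G'}{B}}(M_{\geq n},N_{\geq n}).$$
Thus the induced functor is fully faithful.

Let $(M,\alpha)$ be an object of $(\qmod{G}{A})^F$. For large $n$, the germ $\alpha$ has a representative $\alpha_n\colon M_{\geq n}\rightarrow F(M_{\geq n})$ which satisfies (\ref{equ:cocycle}). Then $(M_{\geq n},\alpha_n)$ is an equivariant module, so it lies in the essential image of $\Phi$. The inclusion $M_{\geq n}\subseteq M$ makes it isomorphic to $(M,\alpha)$ in $(\qmod{G}{A})^F$.
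\end{proof}

\section{Graded modules and cyclic actions}

In this section, we apply Proposition \ref{prop:trunc} to two actions, one of which removes a cyclic grading while the other restores it.

Let $D=\Z\times \Z/p\Z$, with the first coordinate as height. Let $\bar{R}$ be a $D$-graded algebra, and write $R$ for the same algebra graded by the first coordinate. The \emph{degree shift} $\sigma$ on $\gmod{D}{\bar{R}}$ is given by $\sigma(M)_{(n,j)}=M_{(n,j+1)}$.

If $\zeta\in k$ is a primitive $p$-th root of unity, let $g$ be the automorphism of $R$ which is multiplication by $\zeta^j$ on $\bar{R}_{(n,j)}$. The \emph{twist} $\gamma$ on $\gmod{\Z}{R}$ keeps the underlying graded space of a module and lets $r\in R$ act as $g(r)$ did. Both $\sigma$ and $\gamma$ commute with truncations, and their $p$-th powers are the identity.

\begin{prop}\label{prop:two}
The following statements hold.
\begin{enumerate}
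\item There is an equivalence $\qmod{\Z}{R}\isoto (\qmod{D}{\bar{R}})^{\sigma}$.
\item Given $\zeta$ as above, there is an equivalence $\qmod{D}{\bar{R}}\isoto (\qmod{\Z}{R})^{\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:trunc}, it is enough to give equivalences between the corresponding module categories which commute with truncations.

(1) An object of $(\gmod{D}{\bar{R}})^\sigma$ is a module $M$ with an $R$-linear map $\alpha\colon M\rightarrow M$ of degree $(0,\bar{1})$ such that $\alpha^p=1$. For $V$ in $\gmod{\Z}{R}$, put
$$\Phi(V)=V\otimes_k k[T]/(T^p-1),\qquad \Phi(V)_{(n,j)}=V_nT^j.$$
Let $r\in \bar{R}_{(n',j')}$ act by $(vT^j)r=(vr)T^{j+j'}$, and let $\alpha$ be multiplication by $T$. This module is generated by the elements $vT^j$ with $v$ among the generators of $V$, and $\Phi$ commutes with truncations.

A quasi-inverse is $\Psi(M,\alpha)=M/(\alpha-1)M$. Setting $T=1$ gives $\Psi\Phi(V)\simeq V$. In the other direction, $\alpha$ permutes the $p$ spaces $M_{(n,j)}$ cyclically and $\alpha^p=1$, so each of them projects bijectively onto $\Psi(M,\alpha)_n$. Hence $m\mapsto \bar{m}T^j$, for $m\in M_{(n,j)}$, is a natural isomorphism $(M,\alpha)\simeq \Phi\Psi(M,\alpha)$.

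(2) An object of $(\gmod{\Z}{R})^\gamma$ is a module $V$ with a degree-preserving $k$-linear map $\alpha$ such that $\alpha^p=1$ and $\alpha(vr)=\alpha(v)g(r)$. The first condition amounts to a decomposition $V_n=\bigoplus_j V_{(n,j)}$, where $\alpha$ acts on $V_{(n,j)}$ by $\zeta^j$. The second then says that $V_{(n,j)}\bar{R}_{(n',j')}\subseteq V_{(n+n',j+j')}$. A homomorphism commutes with $\alpha$ exactly when it preserves the eigenspaces. So $\gmod{D}{\bar{R}}$ is isomorphic to $(\gmod{\Z}{R})^\gamma$, by a functor that changes neither the underlying modules nor the heights.
\end{proof}

\section{Weighted projective lines and restriction}

In this section, we give a monomial basis for the coordinate algebra of a weighted projective line, and show that its sheaves can be recovered from a subgroup of degrees.

\subsection{}
We use the notation of \cite{GL}. Fix $t\geq 3$, weights $p_1\geq \cdots\geq p_t\geq 2$ with least common multiple $p$, and pairwise distinct scalars $\lambda_2=0,\lambda_3=1,\ldots,\lambda_t$ in $k$. The abelian group $L$ has generators $\vec{x}_1,\ldots,\vec{x}_t$ and relations $p_1\vec{x}_1=\cdots=p_t\vec{x}_t=:\vec{c}$. Its elements have unique \emph{normal forms} $l\vec{c}+\sum_i l_i\vec{x}_i$, with $l\in\Z$ and $0\leq l_i<p_i$. As height we take the homomorphism $\delta$ with $\delta(\vec{x}_i)=p/p_i$. The dualizing element is $\vec{\omega}=(t-2)\vec{c}-\sum_i\vec{x}_i$. We will use it through the identity
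\begin{align}\label{equ:key}
\vec{x}_i+\vec{\omega}=(t-2)\vec{c}-\sum_{j\neq i}\vec{x}_j\;\in\; \sum_{j\neq i}\Z\vec{x}_j.
\end{align}

The coordinate algebra $S$ of the weighted projective line has generators $x_1,\ldots,x_t$, of degrees $\vec{x}_1,\ldots,\vec{x}_t$, and relations
$$x_i^{p_i}=x_2^{p_2}-\lambda_ix_1^{p_1}\qquad (3\leq i\leq t).$$
Since the $\lambda_i$ are distinct, any two of $x_1^{p_1},\ldots,x_t^{p_t}$ span a space containing all of them. Let $P\subseteq L$ be the submonoid generated by $\vec{x}_2,\ldots,\vec{x}_t$.

\begin{lem}\label{lem:basis}
For each $\vec{v}\in P$, choose any monomial $b_{\vec{v}}$ in $x_2,\ldots,x_t$ of degree $\vec{v}$. Then the elements $x_1^ab_{\vec{v}}$, with $a\geq 0$ and $\vec{v}\in P$, form a basis of $S$.
\end{lem}

\begin{proof}
The relations are monic in $x_3,\ldots,x_t$, so $S$ is free over the polynomial algebra $k[x_1,x_2]$ on the monomials $x_3^{l_3}\cdots x_t^{l_t}$ with $0\leq l_i<p_i$. This proves the lemma for the choice $b_{\vec{v}}=x_2^{l_2}x_3^{l_3}\cdots x_t^{l_t}$ with $l_2\geq 0$, since normal forms show that there is exactly one such monomial for each $\vec{v}\in P$. Any other choice agrees with this one modulo $x_1$, because $x_i^{p_i}\equiv x_2^{p_2}$ for $i\geq 3$. Thus the change of choice is unitriangular with respect to $a$ in each of the finite dimensional components of $S$.
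\end{proof}

\subsection{}
Let $H\subseteq L$ be a subgroup containing $\vec{\omega}$ and $d\vec{c}$ for some $d\geq 1$; then $L/H$ is finite. For $M$ in $\gmod{L}{S}$, put $M_H=\bigoplus_{\vec{v}\in H}M_{\vec{v}}$. The module $M$ is finitely generated over the noetherian subalgebra $k[x_1^{dp_1},\ldots,x_t^{dp_t}]$ of $S_H$, and hence so is $M_H$. Therefore $S_H$ is a finitely generated algebra, and $M\mapsto M_H$ is an exact functor $\gmod{L}{S}\rightarrow \gmod{H}{S_H}$. It commutes with truncations.

\begin{lem}\label{lem:detect}
If $M$ lies in $\gmod{L}{S}$ and $M_H$ is finite dimensional, then $M$ is finite dimensional.
\end{lem}

\begin{proof}
Take a homogeneous element $m\in M$ and an index $i$. By (\ref{equ:key}), the $\vec{x}_j$ with $j\neq i$ generate the finite group $L/H$, so they also generate it as a monoid. Hence $mu\in M_H$ for some monomial $u$ not involving $x_i$. After multiplying $u$ by a high power of $x_j^{dp_j}$ for some $j\neq i$, we have $mu=0$.

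Consequently, a prime ideal containing the annihilator of $m$ contains, for every $i$, some $x_j$ with $j\neq i$. It thus contains two of the generators, and by the relations it contains all of them. So each generator is nilpotent modulo the annihilator, and $mS$ is finite dimensional. Now let $m$ run through generators of $M$.
\end{proof}

\begin{prop}\label{prop:res}
The functor $M\mapsto M_H$ induces an equivalence
$$\qmod{L}{S}\isoto \qmod{H}{S_H}.$$
\end{prop}

\begin{proof}
As an $S_H$-module, $S$ is the direct sum of its parts indexed by the cosets of $H$. Hence $(V\otimes_{S_H}S)_H=V$ for every $V$ in $\gmod{H}{S_H}$, and the functor is dense.

If a representative $f$ of a germ restricts to the zero germ, then $({\rm Im}\,f)_H$ is finite dimensional. By Lemma \ref{lem:detect} so is ${\rm Im}\,f$, and the germ of $f$ vanishes. Thus the functor is faithful.

Finally, represent a germ $M_H\rightarrow N_H$ by $f\colon V\rightarrow N_H$, where $V=(M_H)_{\geq n}$. Consider the homomorphisms
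$$M\stackrel{\mu}\longleftarrow V\otimes_{S_H}S\stackrel{\tilde{f}}\longrightarrow N,\qquad
\mu(v\otimes s)=vs,\quad \tilde{f}(v\otimes s)=f(v)s.$$
Their restrictions are the inclusion $V\subseteq M_H$ and $f$. By Lemma \ref{lem:detect}, the kernel and cokernel of $\mu$ are finite dimensional. So the germ $\tilde{f}\circ\mu^{-1}$ is defined, and it restricts to the given germ.
\end{proof}

\section{Weighted projective lines of tubular type}

In this section, we identify $S_H$ with the coordinate algebra of a plane cubic, and deduce the two equivalences.

\subsection{}
From now on, the weights are of tubular type, that is, they are $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. In the first case we write $\lambda=\lambda_4$. The \emph{associated algebra} $R$ is the quotient of $k[X,Y,Z]$ by the cubic in Table \ref{tab}, with $X$, $Y$ and $Z$ in degree one.

In all four cases $p=p_1$, $\delta(\vec{x}_1)=1$ and $p\vec{\omega}=0$. Let $\pi\colon L\rightarrow \Z/p\Z$ be the homomorphism that records the coefficient of $\vec{x}_1$. Since $\pi(\vec{\omega})=-\bar{1}$, the order of $\vec{\omega}$ is exactly $p$. We take
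$$H=\Z(3\vec{x}_1)\oplus\Z\vec{\omega},$$
which contains $3\vec{c}$, and identify it with $D=\Z\times \Z/p\Z$ through these two generators. On $H$, the height $\delta$ is three times the first coordinate, so the two heights give the same family of truncations.

Put $\vec{e}=\vec{x}_1+\vec{\omega}$. Table \ref{tab} lists $\vec{e}$, together with monomials $\xi$ and $y$ in $x_2,\ldots,x_t$ of degrees $2\vec{e}$ and $3\vec{e}$, respectively.

\begin{table}[h]
\caption{The cubics and the monomials $\xi$ and $y$}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & cubic & $\vec{e}$ & $\xi$ & $y$\\
\hline
$(2,2,2,2;\lambda)$ & $Y^2Z-X(X-Z)(X-\lambda Z)$ & $\vec{x}_3+\vec{x}_4-\vec{x}_2$ & $x_2^2$ & $x_2x_3x_4$\\
\hline
$(3,3,3)$ & $X^3-(Y^2Z-YZ^2)$ & $2\vec{x}_2-\vec{x}_3$ & $x_2x_3$ & $x_2^3$\\
\hline
$(4,4,2)$ & $Y^2Z-X(X-Z)(X+Z)$ & $\vec{x}_3-\vec{x}_2$ & $x_2^2$ & $x_2x_3$\\
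\hline
$(6,3,2)$ & $Y^2Z-(X^3-Z^3)$ & $\vec{x}_3-\vec{x}_2$ & $x_2$ & $x_3$\\
\hline
\end{tabular}
\end{table}

Set $x=x_1\xi$ and $z=x_1^3$. Then $x$, $y$ and $z$ lie in $S_H$, and in every type their degrees are $(1,\bar{2})$, $(1,\bar{3})$ and $(1,\bar{0})$.

\begin{thm}\label{thm:cubic}
Sending $X,Y,Z$ to $x,y,z$ defines an isomorphism $R\isoto S_H$.
\end{thm}

\begin{proof}
The homomorphism is well defined, since in the four types the relations of $S$ give, respectively,
\begin{align*}
y^2z&=(x_1x_2^2)(x_1x_3^2)(x_1x_4^2)=x(x-z)(x-\lambda z), & x^3&=x_2^3x_1^3x_3^3=yz(y-z),\\
y^2z&=(x_1x_2^2)(x_1^2x_3^2)=x(x^2-z^2), & y^2z&=x_1^3x_3^2=x^3-z^3.
\end{align*}
Each cubic is monic in $X$ up to sign. So the monomials $X^iY^jZ^l$, with $0\leq i\leq 2$ and $j,l\geq 0$, form a basis of $R$. We show that their images form a basis of $S_H$.

Every integer $m\geq 0$ other than $1$ is uniquely of the form $m=2i+3j$ with $0\leq i\leq 2$ and $j\geq 0$. In Lemma \ref{lem:basis} we choose $b_{m\vec{e}}=\xi^iy^j$; the degrees $m\vec{e}$ are distinct because $\delta(\vec{e})=1$. Then the elements
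$$x^iy^jz^l=x_1^{i+3l}\,b_{(2i+3j)\vec{e}}$$
are distinct members of a homogeneous basis of $S$.

It remains to see that every member $x_1^ab_{\vec{v}}$ with degree in $H$ is among them. Write $a\vec{x}_1+\vec{v}=3n\vec{x}_1+s\vec{\omega}$ and put $m=3n-a$, so that $\vec{v}=m\vec{x}_1+s\vec{\omega}$. From $\pi(\vec{v})=0$ we get $s\equiv m \pmod p$, and hence $\vec{v}=m\vec{e}$. We have $m=\delta(\vec{v})\geq 0$. Moreover $m\neq 1$, since the normal form $\vec{e}=-\vec{c}+\sum_{r\geq 2}(p_r-1)\vec{x}_r$ shows that $\vec{e}\notin P$. Thus $m=2i+3j$ as above. Finally, $a\equiv -m\equiv i\pmod 3$ and $a\geq 0$, so $a=i+3l$ with $l\geq 0$.
\end{proof}

\subsection{}
We now fix the two actions in the main result. The group $\Z\vec{\omega}$ acts on $\qmod{L}{S}$ by the degree shifts $M\mapsto M(\vec{v})$, where $M(\vec{v})_{\vec{w}}=M_{\vec{v}+\vec{w}}$.

The field $k$ is a splitting field of $C_p$ precisely when it contains a primitive $p$-th root of unity $\zeta$. In that case a generator $g$ of $C_p$ acts on $R$ by
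\begin{align}\label{equ:action}
g(X)=\zeta^2X,\qquad g(Y)=\zeta^3Y,\qquad g(Z)=Z,
\end{align}
and $C_p$ acts on $\qmod{\Z}{R}$ by twisting. Formula (\ref{equ:action}) is the action in \cite[Table 3]{CCZ} for each of the four types. In \cite{CCZ} a group element acts through the shift or twist by its inverse. This only changes the generator used in Section 2, and gives the same categories of equivariant objects.

\begin{thm}[Lenzing--Meltzer; {\cite[Theorem 7.7]{CCZ}}]\label{thm:main}
Let $S$ be the coordinate algebra of a weighted projective line of tubular type over an arbitrary field $k$, and let $R$ be the associated algebra.
\begin{enumerate}
\item There is an equivalence $(\qmod{L}{S})^{\Z\vec{\omega}}\isoto \qmod{\Z}{R}$.
\item If $k$ is a splitting field of $C_p$, there is an equivalence $\qmod{L}{S}\isoto (\qmod{\Z}{R})^{C_p}$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Section 3 to the $D$-graded algebra $\bar{R}=S_H$. By Theorem \ref{thm:cubic}, its underlying $\Z$-graded algebra is $R$, and its automorphism $g$ is the one in (\ref{equ:action}). Proposition \ref{prop:res} gives an equivalence
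$$E\colon \qmod{L}{S}\isoto \qmod{D}{\bar{R}},\qquad M\mapsto M_H.$$
Since $M(\vec{\omega})_H=\sigma(M_H)$, it induces an equivalence $(\qmod{L}{S})^{\Z\vec{\omega}}\simeq(\qmod{D}{\bar{R}})^\sigma$. Statement (1) now follows from Proposition \ref{prop:two}(1). Statement (2) follows by composing $E$ with the equivalence in Proposition \ref{prop:two}(2).
\end{proof}

\begin{rem}
(1) By \cite[1.8]{GL} and \cite{Se}, the categories $\qmod{L}{S}$ and $\qmod{\Z}{R}$ are those of coherent sheaves on $\mathbb{X}$ and on the cubic $\mathbb{E}={\rm Proj}\,R$. This gives the form of the theorem displayed in the introduction. The cubic is an elliptic curve when $p$ is invertible in $k$. The proof of Theorem \ref{thm:main}(1) uses neither smoothness nor division by $p$, and so includes the characteristics dividing $p$.

(2) When $\mathbb{E}$ is smooth, the integer $m$ in the proof of Theorem \ref{thm:cubic} is the order of the pole of $(x/z)^i(y/z)^j$ at the point $(0:1:0)$. The excluded value $m=1$ is the Weierstrass gap at this point.
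\end{rem}

\end{document}
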